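\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Bq}{\dot B^{-1}_{\infty,q}}
\newcommand{\Bi}{\dot B^{-1}_{\infty,\infty}}

\begin{document}

\title[Localized estimates in endpoint Besov spaces]{Localized double exponential estimates and potential blow-up rates for the Navier-Stokes equations in endpoint Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(x_0,T_*)$ be a singular point of a suitable weak solution $v$ of the Navier-Stokes equations that is smooth before time $T_*$. We prove that there is a universal $c>0$ such that, for every $q<\infty$ and every small $\delta>0$,
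$$\limsup_{t\uparrow T_*}\frac{\|v(\cdot,t)\|_{\Bq(B(x_0,\delta))}}{\big(\log\log\frac{1}{T_*-t}\big)^{c}}=\infty.$$
Barker's local rate has three logarithms and Liu and Meng's global rate has two. Both concern the much stronger $L^3$ norm. The main step is a regularity criterion for solutions whose scaled energies are at most $M$, which asks only that the final vorticity be smaller than $\exp(-M^{O(1)})$. Its proof uses no annulus or slab of regularity.
\end{abstract}

\maketitle

\section{Introduction}
Global finite-energy weak solutions of the three-dimensional Navier-Stokes equations
\begin{equation}\label{NSE}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0
\end{equation}
go back to Leray \cite{Le}. The system is preserved by the rescaling
$$(v,p)\mapsto\big(rv(rx,r^2t),\,r^2p(rx,r^2t)\big),\qquad r>0,$$
and a norm of $v(\cdot,t)$ is \emph{critical} if this rescaling leaves it unchanged. We study how fast critical norms must grow in a small ball around a singular point.

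Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} proved that the $L^3$ norm is unbounded in every such ball. Tao \cite{Tao} made the whole-space result quantitative: a bound $\cM$ in $L^\infty_tL^3_x$ controls the velocity by $\exp\exp\exp(\cM^{O(1)})$. Barker \cite{B} localized this, building on the approach of Barker and Prange \cite{BP}. He showed that if $\|v\|_{L^\infty_tL^3_x}$ and $\|p\|_{L^{3/2}}^{3/2}$ are at most $\cM$ on $B(0,4)\times(-16,0)$, then $|v|\le\exp\exp\exp(\cM^{1128})$ near $(0,0)$. He deduced that
\begin{equation}\label{barkerrate}
\limsup_{t\uparrow T_*}\frac{\|v(\cdot,t)\|_{L^3(B(x_0,\delta))}}{\big(\log\log\log (T_*-t)^{-1/4}\big)^{1/1129}}=\infty
\end{equation}
at a singular point $(x_0,T_*)$. Palasek \cite{Pal} removed one exponential under axisymmetry or a weighted critical bound. Very recently, Liu and Meng \cite{LM} obtained the bound $\exp\exp(C\cM^{805})$ for classical solutions in $L^\infty_tL^3_x(\R^3)$ without symmetry. Related estimates, in Lorentz spaces and with forcing, appear in \cite{FHW} and \cite{BPo}.

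There are far weaker critical norms than $L^3$. For $3<a<\infty$ and $3\le q<\infty$,
\begin{equation}\label{chain}
L^3\hookrightarrow \dot B^{-1+3/a}_{a,q}\hookrightarrow\Bq\hookrightarrow\Bi,
\end{equation}
and the last space contains every translation invariant critical Banach space of tempered distributions. Qualitative blow-up criteria for $a<\infty$ were proved in \cite{GKP} and \cite{Alb}. Hu, Nguyen, Nguyen and Zhang \cite{HNNZ} gave quantitative estimates under joint bounds on a Besov norm with $a<\infty$ and a critical Sobolev norm. We know of no published bound at the endpoint $a=\infty$ for large solutions without symmetry. This suggests two questions.
\begin{enumerate}
\item Does a double exponential estimate hold locally when the critical bound is only in $\Bq$?
\item Is there one double logarithmic blow-up rate that is valid for all the norms in \eqref{chain} with $q<\infty$?
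\end{enumerate}
We answer both affirmatively.

\subsection{Main Results}
Local Besov norms and the remaining notation are defined in Section \ref{sec.prelim}.

\begin{theorem}\label{thm.est}
There are universal constants $\kappa,\cM_0\geq1$ with the following property. Let $1\le q<\infty$, $\cM\geq\cM_0$, $\cA\geq1$ and $\cE\geq2$. Let $(v,p)$ be a smooth solution of \eqref{NSE} on $B(0,4)\times(-16,0]$ such that
\begin{itemize}
\item $\int_{Q(0,4)}|v|^3+|p|^{3/2}\,dxdt\le\cE$,
\item $\|v(\cdot,t)\|_{\Bi(B(0,4))}\le\cM$ for all $t\in(-16,0]$, and
\item $\|v(\cdot,0)\|_{\Bq(B(0,4))}\le\cA$.
\end{itemize}
Then
\begin{equation}\label{mainest}
\sup_{x\in B(0,1)}\big(|v(x,0)|+|\nabla v(x,0)|\big)\le\cE^4\exp\Big(\big(\cA\, e^{\cM^\kappa}\big)^q\Big).
\end{equation}
\end{theorem}

In particular, a large bound $\cM$ in $L^\infty_t\Bq$ gives the estimate $\cE^4\exp\exp(q\cM^{\kappa+1})$. The hypotheses of \cite[Theorem 1]{B} imply those of Theorem \ref{thm.est} with $q=3$, up to universal factors, and with $\cE\lesssim\cM^3$.

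\begin{theorem}\label{thm.rate}
Let $(v,p)$ be a suitable weak solution on $B(0,4)\times(0,T_*)$ that is smooth on this set. Let $(x_0,T_*)$ be a singular point, $0<\delta<\dist(x_0,\partial B(0,4))$ and $1\le q<\infty$. Then
\begin{equation}\label{rate}
\limsup_{t\uparrow T_*}\frac{\|v(\cdot,t)\|_{\Bq(B(x_0,\delta))}}{\big(\log\log\frac1{T_*-t}\big)^{\frac1{\kappa+2}}}=\infty.
\end{equation}
More precisely, put $\cM(t):=\cM_0+\sup_{T_*/4\le t'\le t}\|v(\cdot,t')\|_{\Bi(B(x_0,\delta))}$. For every $t$ sufficiently close to $T_*$,
\begin{equation}\label{everytime}
1+\|v(\cdot,t)\|_{\Bq(B(x_0,\delta))}\geq e^{-\cM(t)^{\kappa+1}}\Big(\log\frac1{T_*-t}\Big)^{\frac1q}.
\end{equation}
\end{theorem}

Both theorems come from the following criterion, whose only a priori hypothesis is a Morrey bound. Here $\omega=\nabla\times v$, and $\varphi_h$ is a fixed mollifier at scale $h$.

\begin{theorem}\label{thm.small}
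There are universal constants $\kappa_0,M_0\geq1$ with the following property. Let $M\geq M_0$, and let $(v,p)$ be a smooth solution of \eqref{NSE} on $B(0,2)\times(-4,0]$ such that
\begin{equation}\label{morrey}
\frac1r\sup_{t_0-r^2<t<t_0}\int\limits_{B(x_0,r)}|v|^2dx+\int\limits_{Q((x_0,t_0),r)}\Big(\frac{|\nabla v|^2}{r}+\frac{|p|^{3/2}}{r^2}\Big)dxdt\le M
\end{equation}
whenever $Q((x_0,t_0),r)\subset Q(0,2)$. Suppose that, for some $0<h\le\exp(-M^{\kappa_0})$,
\begin{equation}\label{finalsmall}
|\varphi_h*\omega(\cdot,0)|\le h\quad\text{in }B(0,1).
\end{equation}
Then $|v(0,0)|+|\nabla v(0,0)|\le M^{\kappa_0}$.
\end{theorem}

\subsection{Comparison to Previous Literature and Novelty of Our Approach}
We follow Tao's general plan \cite{Tao}: a large velocity leaves a definite amount of vorticity at the final time on each of many scales, and these amounts are summed. As in \cite{BP} and \cite{B}, we use the local-in-space smoothing initiated by Jia and \v{S}ver\'ak \cite{JS}. The difference lies in the argument at a single scale.

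The Carleman inequalities are applied in \cite{Tao,BP,B} on an annulus of regularity, and finding that annulus costs an exponential. Liu and Meng \cite{LM} use instead that an $L^3$ bound allows only $O(\cM^3)$ separated exceptional points at a given scale. A stopping rule then produces a regular slab at polynomial distance. Under \eqref{morrey} no such count is available. The number of exceptional cubes of side $\ell$ is bounded only by $M^{O(1)}/\ell$, and they may meet every slab of polynomial width. Regular strips can still be found by pigeonholing over scales, as in Lei and Ren \cite{LR}, but this again costs an exponential.

We therefore follow the exceptional set as it shrinks. Let $U(t)$ be the set of points at which $v$ fails to obey the natural parabolic bounds from time $t$ onwards. Suppose that $|\omega|\le s^{-2}e^{-\lambda s}$ on a ball of radius $s$ during a time interval $I$, and that some nearby point of $U$ survives throughout $I$. We call this configuration a \emph{box}, and we measure it by the scale-invariant number $P=\lambda|I|/s$. The proof has three parts.
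\begin{enumerate}
\item A Carleman inequality and an induction on scales bound $P$ from above, for every box, by a power of $M$ times an arbitrarily small power of $\lambda$ (Proposition \ref{pro.clear}).
\item If the origin stays in $U$ for $O(\log M)$ dyadic time scales, then \eqref{finalsmall} produces a box near which $U$ hardly changes (Section \ref{sec.small}).
\item Starting from such a box, we construct smaller and smaller boxes in which $P$ grows like a fixed negative power of the radius (Section \ref{sec.descent}). This contradicts the first part.
\end{enumerate}
The third part is the main new point. If the part of $U$ nearest to the ball recedes slowly, we gain in $P$ directly. If it recedes at a definite speed, we approach it from the sides at many scales. This gives many disjoint smaller boxes, and one of them sees only a small share of the change in $U$.

\subsection{Extensions and Open Problems}
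Since $L^{3,q}\hookrightarrow\Bq$, Theorem \ref{thm.rate} also covers the local Lorentz norms with $q<\infty$. If a singular solution obeys $|v|\le C(|x-x_0|+\sqrt{T_*-t})^{-1}$, the same embedding shows that $\cM(t)$ is bounded and that \eqref{everytime} is attained up to a constant. The existence of such a solution would thus rule out $q=\infty$ in \eqref{rate}. An announcement by Alp\"oge and Buckmaster of a discretely self-similar Type I singularity is reported in \cite[Section 1.3]{LR2}. We make no use of it.

Our exponent $\kappa$ is effective, but it is far larger than the exponent $805$ of \cite{LM} for the global $L^3$ norm. We have not been able to decide whether the inner exponential in \eqref{mainest} can be replaced by a power of $\cM$, which would give a single logarithm in \eqref{rate}. We also do not know whether Theorem \ref{thm.small} holds when \eqref{morrey} is assumed only for the cylinder $Q(0,2)$ itself.

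\section{Preliminaries}\label{sec.prelim}
\subsection{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ universal. We put $Q((x,t),r):=B(x,r)\times(t-r^2,t)$ and $Q(0,r):=Q((0,0),r)$. Suitable weak solutions are as in \cite[Definition 6.1]{Ser}. A point $(x_0,T_*)$ is \emph{singular} if $v$ is unbounded on $Q((x_0,T_*),r)$ for all small $r$.

Time intervals $I,J,W$ are compact and have positive length. The interval $\frac12I$ has the same midpoint as $I$ and half its length. A \emph{dyadic} number is an integer power of $2$. A dyadic cube $S$ has side $\ell(S)$ and centre $x_S$. We fix $0\le\varphi\in C_0^\infty(B(0,1))$ with integral one, and put $\varphi_h:=h^{-3}\varphi(\cdot/h)$.

\subsection{Local Besov Norms}
With the usual Littlewood-Paley blocks \cite{BCD}, let
$$\|g\|_{\Bq}:=\big\|(2^{-i}\|\dot\Delta_ig\|_{L^\infty})_{i\in\mathbb Z}\big\|_{\ell^q}.$$
For a ball $B$, the norm $\|f\|_{\Bq(B)}$ is the infimum of $\|g\|_{\Bq}$ over all $g$ that equal $f$ in $B$. It is invariant under translations and dyadic rescalings, and it increases with $B$. Extension by zero gives $\|f\|_{\dot B^{-1}_{\infty,3}(B)}\lesssim\|f\|_{L^3(B)}$.

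If $\psi$ is $\varphi$ or a first derivative of $\varphi$, then
$$\varrho\|\psi_\varrho*g\|_{L^\infty}\lesssim\sum_i\min\{2^i\varrho,(2^i\varrho)^{-1}\}\,2^{-i}\|\dot\Delta_ig\|_{L^\infty}.$$
By Young's inequality, uniformly in $\varrho>0$ and in $q$,
\begin{equation}\label{besov}
\varrho\|\varphi_\varrho*g\|_{L^\infty}\lesssim\|g\|_{\Bi},\qquad
\big\|(4^{-j}\|\varphi_{2^{-j}}*\nabla\times g\|_{L^\infty})_{j}\big\|_{\ell^q}\lesssim\|g\|_{\Bq}.
\end{equation}

\subsection{Morrey Bounds from a Besov Bound}
Seregin and Zhou \cite{SZ} showed that a bound in $L^\infty_t\Bi$ controls the scaled energies. We give a short local proof, since we need the dependence on $\cM$.

\begin{lemma}\label{lem.morrey}
Under the first two hypotheses of Theorem \ref{thm.est}, the left side of \eqref{morrey} is $\lesssim\cM^6$ for all $(x_0,t_0)\in B(0,3)\times(-15,0]$ and $0<r\le\cE^{-2}$.
\end{lemma}
\begin{proof}
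Let $\mathsf E(r)$ be the sum of the two velocity terms in \eqref{morrey}, and let $\mathsf D(r)$ be the pressure term. Put $\mathsf C(r):=r^{-2}\int_{Q((x_0,t_0),r)}|v|^3$ and $\mathsf F:=\mathsf C+\mathsf D$. For $r\le1$ and $\theta<1$, the local energy inequality and the standard pressure decay estimate (see \cite{Ser}) give
\begin{equation}\label{standard}
\mathsf E(r/2)\lesssim1+\mathsf F(r),\qquad \mathsf D(\theta r)\lesssim\theta \mathsf D(r)+\theta^{-2}\mathsf C(r).
\end{equation}
At a fixed time, let $H$ be the maximal function of $\mathbf 1_{B(x_0,r)}|\nabla v|$. For $x\in B(x_0,r/2)$ and $\varrho\le r/2$, \eqref{besov} gives
$$|v(x)|\le|\varphi_\varrho*v(x)|+C\varrho H(x)\lesssim\cM/\varrho+\varrho H(x).$$
Optimizing in $\varrho$, we get $|v|\lesssim(\cM H)^{1/2}+\cM/r$. The maximal theorem in $L^2$ and H\"older's inequality then yield $\mathsf C(r/2)\lesssim\cM^{3/2}\mathsf E(r)^{3/4}+\cM^3$. Together with \eqref{standard}, for $\theta<1/4$,
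$$\mathsf F(\theta r)\lesssim\theta \mathsf F(r)+\theta^{-2}\big(\cM^{3/2}\mathsf F(r)^{3/4}+\cM^3\big).$$
For a small universal $\theta$, Young's inequality gives $\mathsf F(\theta r)\le\theta^{1/2}\mathsf F(r)+C\cM^6$. By iteration, $\mathsf F(r)\lesssim r^{1/2}\cE+\cM^6$. The first inequality in \eqref{standard} completes the proof.
\end{proof}

\section{Local-in-space smoothing and the exceptional set}
We use the following result of Barker, which is derived from work of Kang, Miura and Tsai \cite{KMT}.

\begin{pro}[{\cite[Corollary 2 and the remark following it]{B}}]\label{pro.smoothing}
There are universal constants $c_*,C_*>0$ such that the following holds for all sufficiently large $K$. Let $(v,p)$ be a suitable weak solution on $B(0,4)\times(0,T)$ that attains $v_0\in W^{1,2}(B(0,4))$ strongly in $L^2$ at time zero. Suppose that
$$\|v\|^2_{L^\infty_tL^2_x}+\|\nabla v\|^2_{L^2_{x,t}}+\|p\|_{L^{3/2}_{x,t}}\le K,\qquad\|\nabla\times v_0\|^2_{L^2(B(0,7/2))}\le K.$$
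Then $|\nabla^jv(x,t)|\le C_*t^{-(j+1)/2}$ for $0\le j\le3$, $x\in B(0,2)$ and $0<t<\min\{T,c_*K^{-44}\}$.
\end{pro}

From here until the end of Section \ref{sec.small}, $(v,p)$ is smooth on $B(0,2)\times(-4,0]$ and satisfies \eqref{morrey} with $M$ sufficiently large. We put
$$L:=M^{45}.$$

Let $D\subset B(0,1)$ and $[a,b]\subset[-1,0]$. We say that $v$ is \emph{regular on $D$ during $[a,b]$} if
\begin{equation}\label{regular}
|\nabla^jv(x,t)|\le C_*(t-a)^{-\frac{j+1}2}\quad\text{for }x\in D,\ a<t\le b,\ 0\le j\le3.
\end{equation}
This property passes to subintervals. For $-1\le t<0$, the \emph{exceptional set} is
$$U(t):=\{x\in B(0,1):v\text{ is not regular on }\{x\}\text{ during }[t,0]\}.$$
Thus $U(t')\subset U(t)$ when $t\le t'$.

\begin{lemma}\label{lem.smooth}
Let $B(x,4s)\subset B(0,1)$ and $-1\le t<0$. If $\int_{B(x,4s)}|\omega(y,t)|^2dy\le1/s$, then $v$ is regular on $B(x,2s)$ during $[t,\min\{0,t+s^2/L\}]$.
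\end{lemma}
\begin{proof}
Rescale by $s$ about $(x,t)$. By \eqref{morrey} at radius $4s$, Proposition \ref{pro.smoothing} applies with $K=5M$. Moreover $c_*(5M)^{-44}>1/L$.
\end{proof}

\begin{lemma}\label{lem.count}
Let $\ell\le1/8$ be dyadic and let $-\ell^2/(2L)\le t<0$. At most $CL^2/\ell$ dyadic cubes of side $\ell$ contained in $B(0,1/2)$ meet $U(t)$.
\end{lemma}
\begin{proof}
By \eqref{morrey}, there is $t'\in[-\ell^2/L,-\ell^2/(2L)]$ with $\int_{B(0,1)}|\omega(y,t')|^2dy\lesssim L^2/\ell^2$. Each cube $S$ in question meets $U(t')$. By Lemma \ref{lem.smooth}, $\int_{B(x_S,4\ell)}|\omega(y,t')|^2dy>1/\ell$. These balls have bounded overlap.
\end{proof}

We say that $\omega$ is \emph{$\lambda$-small on $B(z,r)\times I$} if
$$|\omega|\le r^{-2}e^{-\lambda r}\quad\text{on }B(z,r)\times I.$$
This property passes to smaller balls inside $B(z,r)$. If it holds with $\lambda r\geq1$ and $a=\inf I$, then Lemma \ref{lem.smooth} with $s=r/4$ shows that
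\begin{equation}\label{smallregular}
v\text{ is regular on }B(z,r/2)\text{ during }[a,\min\{0,a+r^2/(16L)\}].
\end{equation}

\section{Quantitative propagation of smallness}
\subsection{Propagation in a Regular Ball}
The next lemma uses a Gaussian Carleman weight of the kind found in \cite{ESS} and \cite[Proposition 4.3]{Tao}. We need an exponent that decays only linearly in the distance to the boundary, so we give the proof.

\begin{lemma}\label{lem.gauss}
There is a universal $C_1$ with the following property. Let $0<C_1\tau\le r^2$, and let $v$ be regular on $B(z,r)$ during $[t-C_1\tau,t+\tau]$. Suppose that
$$\tau|\omega(\cdot,t+\tau)|\le e^{-C_1r^2/\tau}\quad\text{on }B(z,r/100).$$
Then, for $x\in B(z,r)$,
\begin{equation}\label{gauss}
|\omega(x,t)|\lesssim r^{-2}\Big(\frac{r^2}\tau\Big)^{5/2}\exp\Big(-\frac{r(r-|x-z|)}{30\tau}\Big).
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1: rescaling and choice of weight.}
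Put $\sigma_0:=200^{-4}$, $\tau':=\tau/(\frac14-\sigma_0)\in[4\tau,5\tau]$ and $R:=r/\sqrt{\tau'}$. On $B(0,R)\times[\sigma_0,1]$ define
$$u(y,\sigma):=\tau\,\omega\big(z+\sqrt{\tau'}y,\ t+\tau-\tau'(\sigma-\sigma_0)\big).$$
The time $t$ corresponds to $\sigma=1/4$, and only times later than $t-4\tau$ occur. For $C_1$ large we have $R\geq2$, and \eqref{regular} and the vorticity equation give
$$|\partial_\sigma u+\Delta u|\le\tfrac14(|\nabla u|+|u|),\qquad|u|+|\nabla u|+|\partial_\sigma u|\le1.$$
Let
$$\phi(y,\sigma):=\beta(\sigma)-\frac{|y|^2}{8\sigma},\qquad\beta(\sigma):=\frac{R^2}2(\sigma^{-1/2}-1).$$
Where $\phi>0$, we have $|y|^2<4R^2(\sqrt\sigma-\sigma)\le R^2$. In particular $\phi\le0$ at $\sigma=1$, and $\phi(y,\sigma_0)>0$ forces $|y|<R/100$.

Fix a smooth $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Put $f:=\zeta(\phi)u$, $g:=e^\phi f$ and $G:=e^\phi(\partial_\sigma+\Delta)f$. These functions have compact support in $y$. Derivatives of $\zeta(\phi)$ are supported where $1\le\phi\le2$. With $L^2(\R^3)$ norms, it follows that
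\begin{equation}\label{Gbound}
\tfrac12\|G\|^2\le\tfrac18\big(\|e^\phi\nabla f\|^2+\|g\|^2\big)+CR^7.
\end{equation}
Also $\beta(\sigma_0)\le2\cdot10^4R^2$, so the hypothesis gives $\|g(\cdot,\sigma_0)\|^2\lesssim R^3$ for $C_1$ large.

\textbf{Step 2: the weighted estimate.}
We have $G=\partial_\sigma g+\mathcal Sg+\mathcal Tg$, where
$$\mathcal S:=\Delta+V,\qquad \mathcal T:=-2\nabla\phi\cdot\nabla-\Delta\phi,\qquad V:=|\nabla\phi|^2-\partial_\sigma\phi=-\frac{|y|^2}{16\sigma^2}-\beta'.$$
Let $H(\sigma):=-\langle\mathcal Sg,g\rangle=\int|\nabla g|^2-V|g|^2$. Since $\nabla^2\phi=-\mathrm{Id}/(4\sigma)$, integration by parts gives
$$2\langle\mathcal Sg,\mathcal Tg\rangle=-\frac1\sigma\|\nabla g\|^2+2\int(\nabla V\cdot\nabla\phi)|g|^2.$$
Therefore
$$H'+\frac H\sigma=2\|\mathcal Sg\|^2-2\langle\mathcal Sg,G\rangle+\int\Big(2\nabla V\cdot\nabla\phi-\partial_\sigma V-\frac V\sigma\Big)|g|^2.$$
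The first two terms are together at least $-\frac12\|G\|^2$. In the last bracket the terms in $|y|^2$ cancel, leaving $\beta''+\beta'/\sigma=R^2\sigma^{-5/2}/8$. Furthermore,
$$\|e^\phi\nabla f\|^2=\int|\nabla g|^2+(|\nabla\phi|^2+\Delta\phi)|g|^2\le H-\beta'\|g\|^2,\qquad \beta'=-\frac{R^2}4\sigma^{-3/2}.$$
With \eqref{Gbound}, we obtain
$$H'+\Big(\frac1\sigma+\frac18\Big)H\geq\frac{R^2}{16}\|g\|^2-CR^7.$$
Multiply by $\sigma e^{\sigma/8}$ and integrate. Since $H(1)=0$ and $-H(\sigma_0)\le|\beta'(\sigma_0)|\|g(\cdot,\sigma_0)\|^2$, this gives
$$\int_{\sigma_0}^1\|g\|^2d\sigma\lesssim R^5.$$

\textbf{Step 3: the pointwise bound.}
Fix $y\in B(0,R)$. Put $\psi:=\phi(y,\frac14)=(R^2-|y|^2)/2$ and $\eta:=|u(y,\frac14)|\le1$. Suppose that $\psi\geq3$. On a space-time ball about $(y,\frac14)$ of radius $c\eta R^{-2}$, with $c$ small and universal, we have $\phi\geq\psi-1$ and $|u|\geq\eta/2$. Thus $\eta^6R^{-8}e^{2\psi}\lesssim R^5$, and so $\eta\lesssim R^3e^{-\psi/3}$. The last bound is trivial if $\psi<3$. Undoing the rescaling gives \eqref{gauss}.
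\end{proof}

\begin{lemma}\label{lem.ball}
There are universal constants $c_2\in(0,1)$ and $C_2\geq1/c_2$ with the following property. Let $v$ be regular on $B(z,r)$ during $I$, and let $\omega$ be $\lambda$-small on $B(z,r/100)\times I$. Suppose that
$$B(y,2s)\subset B(z,r)\qquad\text{and}\qquad C_2r/\lambda\le|I|\le s^2.$$
Then $\omega$ is $c_2\lambda$-small on $B(y,s)\times\frac12I$.
\end{lemma}
\begin{proof}
Take $\tau:=100C_1r/\lambda$. For $C_2$ large we have $C_1\tau\le|I|/4$ and $\tau\le(r/100)^2$. Hence Lemma \ref{lem.gauss} applies at every $t\in\frac12I$. On $B(y,s)\times\frac12I$ it gives
$$|\omega|\lesssim r^{-2}(\lambda r)^{5/2}e^{-2c_2\lambda s},\qquad c_2:=1/(6000C_1).$$
The hypothesis $\lambda s^2\geq C_2r$ implies $\lambda s\geq C_2$ and $\lambda r\le(\lambda s)^2$. For $C_2$ large, the factor $e^{-c_2\lambda s}$ therefore absorbs the constant and the power of $\lambda r$.
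\end{proof}

\subsection{Propagation Without Prior Regularity}
The regularity assumption can be removed if $\lambda|I|/r$ is large enough.

\begin{pro}\label{pro.clear}
For each $\ep\in(0,1)$ there is $C_\ep$ with the following property. Let $B(z,200r)\subset B(0,1)$ and $I\subset[-1,0)$, and let $\omega$ be $\lambda$-small on $B(z,r)\times I$. Suppose that
$$N:=r^2/|I|\geq1\qquad\text{and}\qquad P:=\lambda|I|/r\geq C_\ep L^4N^\ep.$$
Then there is $t\in I$ such that $v$ is regular on $B(z,10r)$ during $[t,\min\{0,t+r^2/L\}]$.
\end{pro}
\begin{proof}
Note that $\lambda r\geq P$. It suffices to find $J\subset I$ such that
\begin{equation}\label{goalJ}
v\text{ is regular on }B(z,40r)\text{ during }J,\qquad\lambda|J|\geq40C_2r.
\end{equation}
Indeed, Lemma \ref{lem.ball} then makes $\omega$ $c_2\lambda$-small on $B(z,20r)\times\frac12J$, and \eqref{smallregular} applies. Fix an integer $K\geq24$ with $(12/K)^\ep\le c_2/12$. We use induction on $\lfloor\log_2N\rfloor$.

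\textbf{Case 1: $N\le LK^2$.}
By \eqref{morrey}, there is a time $a$ in the first half of $I$ with $\int_{B(z,50r)}|\omega(y,a)|^2dy\le CLN/r$. Apply Lemma \ref{lem.smooth} with $s=r/(CLN)$ at all points of $B(z,40r)$. It gives regularity there during $J:=[a,a+s^2/L]\subset I$. We have
$$\frac{\lambda|J|}r=\frac P{C^2L^3N}\geq \frac{C_\ep}{C^2K^2},$$
so \eqref{goalJ} holds if $C_\ep$ is large.

\textbf{Case 2: $N>LK^2$.}
Put $s:=r/K$, so that $|I|\le s^2/L$. Let $t_i:=\inf I+i|I|/(6K)$ and $\varrho_i:=\min\{r/2+8is,40r\}$. We claim that, for $0\le i\le5K$,
$$v\text{ is regular on }B(z,\varrho_i)\text{ during }[t_i,\sup I].$$
For $i=0$ this follows from \eqref{smallregular}. Suppose it holds for some $i<5K$, and let $|y-z|\le\varrho_i-2s$. Taking $C_\ep\geq240C_2K$, Lemma \ref{lem.ball} shows that $\omega$ is $c_2\lambda$-small on $B(y,s)\times\frac12[t_i,t_{i+1}]$. The parameters of this cylinder are
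$$N'=12N/K\in[1,N/2],\qquad P'=c_2P/12\geq C_\ep L^4(N')^\ep.$$
Also $B(y,200s)\subset B(z,200r)$. By the induction hypothesis and $|I|\le s^2/L$, the solution is regular on $B(y,10s)$ during $[t_{i+1},\sup I]$. These balls cover $B(z,\varrho_{i+1})$, which proves the claim. Since $\varrho_{5K}=40r$, \eqref{goalJ} holds with $J=[t_{5K},\sup I]$.
\end{proof}

\section{Descent through scales}\label{sec.descent}
\subsection{Boxes and Lost Cubes}
In this section $s_0$ is a small dyadic number and $\alpha\in(1,3/2]$. Both are fixed later, and the constants in the two lemmas below do not depend on them. Put $T_0:=s_0^2/(16L)$.

A \emph{box} is a quadruple $\fb=(z,s,I,\lambda)$ such that
\begin{itemize}
\item $s\geq s_0$ is dyadic, $B(z,200s)\subset B(0,1)$ and $I\subset[-T_0,0)$,
\item $\lambda\le s_0^{-3}$ and $P(\fb):=\lambda|I|/s\geq1$,
\item $\omega$ is $\lambda$-small on $B(z,s)\times I$, and
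\item $B(z,10s)$ meets $U(\sup I)$.
\end{itemize}
By \eqref{smallregular}, the nondecreasing function $d(t):=\dist(z,U(t))$ satisfies
\begin{equation}\label{drange}
s/2\le d(t)\le10s\quad\text{for }t\in I.
\end{equation}
Every box has $1\le s^2/|I|=\lambda s/P(\fb)\le s_0^{-3}$. The conclusion of Proposition \ref{pro.clear} would contradict the last condition in the definition. Hence, for every box and every $\ep\in(0,1)$,
\begin{equation}\label{Pupper}
P(\fb)<C_\ep L^4s_0^{-3\ep}.
\end{equation}

A cube is \emph{lost during} $W$ if it meets $U(\inf W)$ but not $U(\sup W)$. No cube is lost during two intervals with disjoint interiors. For $W\subset I$, let $\nu(\fb,W)$ be the sum of $\ell(S)^\alpha$ over the dyadic cubes $S\subset B(z,200s)$ with $s_0\le\ell(S)\le s$ that are lost during $W$. We write
$$\nu(\fb):=\nu(\fb,I),\qquad m(\fb):=\nu(\fb)/s^\alpha.$$

All new boxes come from the following consequence of Lemma \ref{lem.ball}.
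\begin{itemize}
\item[$(\dagger)$] Let $W\subset[-T_0,0)$, let $B(x,r)\subset B(0,1)$ be disjoint from $U(\inf W)$, and let $\omega$ be $\mu$-small on $B(x,r/100)\times W$, where $C_2r/|W|\le\mu\le s_0^{-3}$. Let $s'\in[s_0,r/2]$ be dyadic, and let $y\in U(\sup W)$ satisfy $|y-x|<r+5s'$. Let $z'$ be the point of the segment $[x,y]$ with $|z'-x|=r-2s'$. Then $(z',s',\frac12W,c_2\mu)$ is a box, provided that $B(z',200s')\subset B(0,1)$.
\end{itemize}
In each application below, $B(z',200s')\subset B(z,200s)$, $s'\le s$ and $W\subset I$. Thus every cube counted in $\nu(\fb')$ for the new box $\fb'$ is also counted in $\nu(\fb,W)$. Primes denote quantities attached to $\fb'$.

\subsection{Passing to a Smaller Box}
\begin{lemma}\label{lem.step}
There are a universal dyadic $K_*\geq256c_2^{-4}$ and a universal $P_*\geq10C_2$ with the following property. If $\fb$ is a box with $P=P(\fb)\geq P_*$ and $s\geq K_*s_0$, then there is a box $\fb'$ with
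\begin{equation}\label{step}
\frac s{K_*}\le s'\le\frac s2,\qquad P'\geq\frac P{K_*},\qquad\frac{\nu(\fb')}{(P')^2s'}\le\frac18\,\frac{\nu(\fb)}{P^2s}.
\end{equation}
\end{lemma}
\begin{proof}
We measure positions from $z$ in units of $s$, and time in units of $|I|$, so that $I=[0,1]$. Then $1/2\le d\le10$. A box with radius $s'$, time length $w$ and rate $c\lambda$ has $P'=cPw/s'$.

We choose universal constants in the following order: a small dyadic $\eta$, then $\theta:=2^{-31}\eta$, then a large integer $J$, then $K_*$, and finally $P_*$. All radii below will be at least $1/K_*$, and all time lengths and relative rates will be bounded below in terms of $\eta$ and $J$. Since $T_0\le s_0^2$, the size conditions in Lemma \ref{lem.ball} and $(\dagger)$ then hold for $P_*$ large.

For $1\le j\le J+1$, divide $I$ into intervals of length $\ell_j:=\theta^j$, called \emph{windows of level $j$}. Windows of level $J+1$ are called \emph{fine}, and we put $\ell_*:=\ell_{J+1}$. Write $\Delta(W):=d(\sup W)-d(\inf W)$. A window is \emph{tame} if
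$$\Delta(W)\le10^3|W|\qquad\text{and}\qquad\nu(\fb,W)\le10^3|W|\,\nu(\fb).$$
At each level, at least $98\%$ of the windows are tame.

\textbf{Step 1: a slow window.}
Suppose that some tame window $W$ of level $j\le J$ has $\Delta(W)\le\eta\ell_j$. Apply $(\dagger)$ with $x=0$, $r=d(\inf W)$, $\mu=\lambda$ and $s'=\eta\ell_j$. The resulting box has $P'=c_2P/(2\eta)$ and $\nu(\fb')\le10^3\ell_j\nu(\fb)$. Hence
$$\frac{\nu(\fb')}{(P')^2s'}\le\frac{4000\,\eta}{c_2^2}\,\frac{\nu(\fb)}{P^2}.$$
Fixing $\eta\le c_2^2/32000$ gives \eqref{step}. From now on we may assume that
\begin{equation}\label{moving}
\eta\ell_j<\Delta(W)\le10^3\ell_j\quad\text{for every tame window $W$ of level }j\le J.
\end{equation}

\textbf{Step 2: approaching a surviving point from two sides.}
Call a window $W$ of level $j\le J$ \emph{admissible} if $W$ and the next window $W^+$ of that level are both tame. At least $90\%$ of the windows of each level are admissible. For such a $W$, choose $y_W\in U(\sup W^+)$ with $|y_W|\le d(\sup W^+)+\ell_j$. By \eqref{moving},
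\begin{equation}\label{depth}
\eta\ell_j\le|y_W|-d(t)\le2001\ell_j\quad\text{for all }t\in W.
\end{equation}
Let $\mathbf n:=y_W/|y_W|$ and choose a unit vector $\mathbf e\perp\mathbf n$. Define
$$\Gamma^\pm(u):=y_W-3000\ell_j(1-u)(\mathbf n\pm\mathbf e),\qquad0\le u\le1.$$
These two segments are perpendicular, end at $y_W$, and have length at most $5000\ell_j$. Since $|y_W|\geq1/2$ and $\ell_j\le2^{-31}$, \eqref{depth} gives
\begin{equation}\label{start}
|\Gamma^\pm(0)|\le|y_W|-2990\ell_j\le d(\inf W)-900\ell_j.
\end{equation}
Put $r_j:=\eta\ell_j/64$. For $t\in W$, let $X^\pm(t)$ be the first point of $\Gamma^\pm$ whose distance from $U(t)$ equals $r_j$. It exists by \eqref{start} and because $y_W\in U(t)$. Since $U(t)$ decreases, $X^\pm(t)$ moves monotonically along $\Gamma^\pm$.

Call a fine window \emph{$j$-good} if it lies in an admissible window $W$ of level $j$ and both points $X^\pm$ move by at most $10^5\ell_*$ during it. In each admissible $W$, at least $90\%$ of the fine windows are $j$-good. So for each $j$, at least $75\%$ of all fine windows are both tame and $j$-good. By averaging, there is a tame fine window $W_*=[a,b]$ that is $j$-good for at least $J/2$ values of $j$. We fix $W_*$ and consider only these $j$.

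\textbf{Step 3: two boxes for each level.}
Fix $j$ and a sign, and let $W\supset W_*$ be the window of level $j$. Apply Lemma \ref{lem.ball} in the ball $B(0,d(\inf W))$. By \eqref{start}, $\omega$ is $c_2\lambda$-small on $B(\Gamma^\pm(0),r_j/4)\times\frac12W_*$.

Move from $\Gamma^\pm(0)$ to $X^\pm(a)$ in $n_1:=2^{20}/\eta$ equal steps, each of length at most $r_j/2$. The ball of radius $r_j$ about each point visited is disjoint from $U(a)$. So Lemma \ref{lem.ball} transfers smallness from each ball of radius $r_j/4$ to the next. Each transfer multiplies the rate by $c_2$ and halves the time interval. We conclude that $\omega$ is $c_2^{n_1+1}\lambda$-small on $B(X^\pm(a),r_j/4)\times W'$, where $W'\subset W_*$ and $|W'|=2^{-n_1-1}\ell_*$.

Put $s':=2^{17}\ell_*$, so that $s'\le2^{-14}\eta\ell_j$. Since $W_*$ is $j$-good, some point of $U(b)$ lies within $r_j+s'$ of $X^\pm(a)$. Now $(\dagger)$, with $x=X^\pm(a)$, $r=r_j$ and the interval $W'$, gives a box of radius $s'$. Its centre $z_j^\pm$ and its number $P'$ satisfy
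\begin{equation}\label{children}
|z_j^\pm-X^\pm(a)|\le r_j,\qquad P'=c_3P,\qquad c_3:=2^{-17}(c_2/2)^{n_1+2}.
\end{equation}
The constant $c_3$ does not depend on $j$ or $J$.

\textbf{Step 4: many of these boxes are disjoint.}
Choose a maximal $400s'$-separated subset $Z$ of the centres $z_j^\pm$, and let $n$ be its cardinality. Fix $j$. If $|X^+(a)-y_W|\geq\eta\ell_j/4$, then perpendicularity gives
$$\eta\ell_j/4\le|X^+(a)-X^-(a)|\le10^4\ell_j.$$
Otherwise, \eqref{depth} gives
$$3\eta\ell_j/4\le|X^+(a)|-d(a)\le2002\ell_j.$$
Each of $X^\pm(a)$ lies within $r_j+400s'\le\eta\ell_j/16$ of a point of $Z$. In either case, therefore, one of the numbers
$$|w-w'|,\qquad|w|-d(a)\qquad(w,w'\in Z)$$
belongs to $[\eta\ell_j/8,\,2\cdot10^4\ell_j]$. By the choice of $\theta$, these intervals are disjoint for different $j$. Hence $n^2+n\geq J/2$.

The balls $B(w,200s')$ with $w\in Z$ are disjoint, and $W_*$ is tame. So one of the corresponding boxes has $\nu(\fb')\le10^3\ell_*\nu(\fb)/n$. By \eqref{children},
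$$\frac{\nu(\fb')}{(P')^2s'}\le\frac1{c_3^2\,n}\,\frac{\nu(\fb)}{P^2}.$$
Choose $J$ so large that $n\geq8/c_3^2$. Then choose $K_*\geq\max\{1/\ell_*,1/c_3,256c_2^{-4}\}$. This proves \eqref{step}.
\end{proof}

Lemma \ref{lem.step} may decrease $P$. The next lemma increases $P$ when very few cubes are lost.

\begin{lemma}\label{lem.static}
Let $\fb$ be a box with $P\geq P_*$, $s\geq K_*s_0$ and $m(\fb)<K_*^{-2}$. Then there is a box $\fb'$ with
$$s'=\frac s{K_*},\qquad P'\geq2P,\qquad\frac{m(\fb')}{(P')^2}\le\frac14\,\frac{m(\fb)}{P^2}.$$
\end{lemma}
\begin{proof}
Let $r:=d(\inf I)$ and $s':=s/K_*$. Choose a point of $U(\inf I)$ at distance less than $r+s'$ from $z$. The dyadic cube of side $s'$ containing it is not lost during $I$, because $\nu(\fb)<(s')^\alpha$. So there is $y\in U(\sup I)$ with $|y-z|<r+3s'$. Apply $(\dagger)$ with $x=z$, $W=I$ and $\mu=\lambda$. The new box has $P'=c_2K_*P/2$ and $m(\fb')\le K_*^{3/2}m(\fb)$. The conclusions follow from $K_*\geq256c_2^{-4}$.
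\end{proof}

\subsection{Iteration}
We now fix the universal constants
$$\gamma:=1/\log_2K_*,\qquad\alpha:=1+\gamma,\qquad\ep_1:=K_*^{-4}/8.$$

\begin{pro}\label{pro.descent}
If $\fb=(z,s,I,\lambda)$ is a box with $P(\fb)\geq P_*$ and $m(\fb)\le\ep_1$, then
$$(s/s_0)^\gamma\lesssim L^4s_0^{-\gamma/4}.$$
\end{pro}
\begin{proof}
Since $K_*^\gamma=2$, the last inequality in \eqref{step} implies $m(\fb')/(P')^2\le\frac14m(\fb)/P^2$. We construct boxes $\fb_0=\fb,\fb_1,\dots$ such that
\begin{equation}\label{invariant}
w_k:=\frac{P(\fb_k)}{2^kP_*}\geq1,\qquad m(\fb_k)\le\ep_1w_k^2.
\end{equation}
This holds for $k=0$. Suppose it holds for $\fb_k$, and that the radius of $\fb_k$ is at least $K_*s_0$. If $w_k\geq2K_*$, let $\fb_{k+1}$ be given by Lemma \ref{lem.step}. If $w_k<2K_*$, then $m(\fb_k)<K_*^{-2}$, and we use Lemma \ref{lem.static}. In both cases $w_{k+1}\geq1$ and $m/P^2$ decreases by at least a factor of four. So \eqref{invariant} is preserved.

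Each step divides the radius by a factor between $2$ and $K_*$. The construction therefore stops at some $k$ with $K_*^{k+1}>s/s_0$. For this $k$, we have $P(\fb_k)\geq2^{k+1}>(s/s_0)^\gamma$. Now use \eqref{Pupper} with $\ep=\gamma/12$.
\end{proof}

\section{Proof of Theorem \ref{thm.small}}\label{sec.small}
\noindent\textbf{Step 1: parameters.}
Fix a dyadic $K\geq480P_*$ and put $\ep_2:=\ep_1K^{-2}$. Let $\ep_3\in(0,1/10)$ be a small universal constant, chosen in Step 3, and let $k_*:=\lceil6\ep_3^{-1}\log L\rceil$. Choose dyadic numbers
$$s_1\in[L^{-1}/2,L^{-1}],\qquad s_0\in[L^{-C_0}/2,L^{-C_0}],$$
where $C_0\geq20/\gamma$ is universal. For $0\le k\le k_*$, put
$$t_k:=-T_0(2C_1+2)^{-k},\qquad\varrho_k:=\tfrac12-10ks_1\geq\tfrac14.$$
Since $k_*\lesssim\log L$ independently of $C_0$, we can fix $C_0$ so large that $|t_{k_*}|\geq s_0^3$.

Take $\kappa_0:=181C_0$. For $M$ large, $h\le\exp(-s_0^{-4})$. If $0\notin U(t_{k_*})$, then \eqref{regular} gives $|v(0,0)|+|\nabla v(0,0)|\lesssim s_0^{-3}$, and the theorem follows. We therefore assume that $0\in U(t_{k_*})$ and seek a contradiction.

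\medskip\noindent\textbf{Step 2: a time interval in which little is lost.}
Let $\mathcal F_k$ be the family of dyadic cubes $S\subset B(0,\varrho_k)$ with $s_0\le\ell(S)\le s_1$ that meet $U(t_k)$. These families decrease with $k$. Give each cube the \emph{weight} $\ell(S)^{1+\gamma/2}$, and let $\mathcal N_k$ be the total weight of $\mathcal F_k$.

Lemma \ref{lem.count} gives $\mathcal N_0\lesssim L^2$. The cube of side $s_1$ containing the origin gives $\mathcal N_{k_*}\geq L^{-2}$. By the choice of $k_*$, there is $k<k_*$ with
\begin{equation}\label{stable}
\mathcal N_{k+1}\geq(1-\ep_3)\mathcal N_k.
\end{equation}
For $S\in\mathcal F_{k+1}$, let $\mathcal L(S)$ be the family of dyadic cubes $S'\subset B(x_S,10\ell(S))$ with $s_0\le\ell(S')\le\ell(S)$ that are lost during $[t_k,t_{k+1}]$. Then $\mathcal L(S)\subset\mathcal F_k\setminus\mathcal F_{k+1}$. Put
$$e(S):=\sum_{S'\in\mathcal L(S)}\ell(S')^\alpha.$$

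\medskip\noindent\textbf{Step 3: choice of a cube.}
We discard three subfamilies of $\mathcal F_{k+1}$.

First discard the cubes with $\ell(S)<\sqrt{s_0}$. By Lemma \ref{lem.count}, their total weight is $\lesssim L^2s_0^{\gamma/4}\le L^{-3}$. This is at most $\mathcal N_k/10$.

Next discard the remaining cubes all eight of whose dyadic children meet $U(t_k)$. These children belong to $\mathcal F_k$. So the discarded weight is at most $2^{\gamma/2-2}\mathcal N_k\le\mathcal N_k/2$.

Finally discard the cubes with $e(S)>\ep_2\ell(S)^\alpha$. A given $S'$ belongs to $\mathcal L(S)$ for a bounded number of cubes $S$ of each side $\ell(S)\geq\ell(S')$. By \eqref{stable}, the discarded weight is at most
$$\frac1{\ep_2}\sum_{S\in\mathcal F_{k+1}}\ell(S)^{-\gamma/2}e(S)\lesssim\frac1{\ep_2}\sum_{S'\in\mathcal F_k\setminus\mathcal F_{k+1}}\ell(S')^{1+\gamma/2}\le\frac{\ep_3}{\ep_2}\mathcal N_k.$$
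We fix $\ep_3$ so that this weight is at most $\mathcal N_k/10$.

By \eqref{stable}, some cube $S\in\mathcal F_{k+1}$ is left. Write $\ell:=\ell(S)$. Then $\ell\geq\sqrt{s_0}$, $e(S)\le\ep_2\ell^\alpha$, and some child of $S$ is disjoint from $U(t_k)$.

\medskip\noindent\textbf{Step 4: the initial box.}
Let $z_0$ be the centre of that child. Put
$$r:=\dist(z_0,U(t_k))\in[\ell/4,2\ell],\qquad s:=\ell/K,\qquad T:=-t_{k+1},\qquad I:=[-2T,-T].$$
The solution is regular on $B(z_0,r)$ during $[t_k,0]$, so $|\nabla\omega(\cdot,0)|\lesssim s_0^{-9/2}$ there. With \eqref{finalsmall}, this gives
$$|\omega(\cdot,0)|\lesssim hs_0^{-9/2}\quad\text{on }B(z_0,r/100).$$
Recall that $h\le\exp(-s_0^{-4})$ and note that $L\le r^2/T\le s_0^{-3}$. For $t\in I$ and $\tau:=-t$, we have $t-C_1\tau\geq t_k$. Hence Lemma \ref{lem.gauss} applies in $B(z_0,r)$ at every $t\in I$.

Choose $y\in U(t_k)$ with $|y-z_0|<r+s$. Let $z$ be the point of $[z_0,y]$ with $|z-z_0|=r-2s$, and put $\lambda:=r/(120T)\le s_0^{-3}$. By \eqref{gauss},
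$$|\omega|\lesssim r^{-2}(r^2/T)^{5/2}e^{-2\lambda s}\quad\text{on }B(z,s)\times I.$$
Since $\lambda s\geq r^2/(240KT)$ and $r^2/T\geq L$, it follows that $\omega$ is $\lambda$-small on $B(z,s)\times I$.

We have $e(S)\le\ep_1s^\alpha$. So the dyadic cube of side $s$ containing $y$ does not belong to $\mathcal L(S)$, and it therefore meets $U(t_{k+1})$. This cube lies in $B(z,10s)$. Moreover, $B(z,200s)\subset B(x_S,10\ell)$ and $I\subset[t_k,t_{k+1}]$. Thus $\fb=(z,s,I,\lambda)$ is a box with
$$P(\fb)=\frac r{120s}\geq P_*,\qquad m(\fb)\le\frac{e(S)}{s^\alpha}\le\ep_1,\qquad s\geq\frac{\sqrt{s_0}}K.$$
Proposition \ref{pro.descent} gives $s_0^{-\gamma/4}\lesssim L^4$. But $s_0^{-\gamma/4}\geq L^5$, which is a contradiction for $M$ large. \qed

\section{Proof of Theorem \ref{thm.est}}
Put $M:=\cM^7$, and fix a dyadic $h\in[\frac12e^{-M^{\kappa_0}},e^{-M^{\kappa_0}}]$. Let $x_0\in B(0,1)$. For dyadic $r\le\cE^{-2}/2$, define
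$$v_r(x,t):=rv(x_0+rx,r^2t),\qquad p_r(x,t):=r^2p(x_0+rx,r^2t).$$
By Lemma \ref{lem.morrey}, $(v_r,p_r)$ satisfies \eqref{morrey} when $\cM_0$ is large.

Choose an extension $g$ of $v(\cdot,0)$ with $\|g\|_{\Bq}\le2\cA$, and let
$$b(\varrho):=\varrho^2\|\varphi_\varrho*\nabla\times g\|_{L^\infty}.$$
By \eqref{besov}, at most $n:=(C\cA h^{-3})^q$ dyadic numbers $\varrho$ have $b(\varrho)>h^3$, where $C\geq1$ is universal. Hence there is a dyadic $r$ with
$$2^{-n-2}\cE^{-2}\le r\le\cE^{-2}/2\qquad\text{and}\qquad b(hr)\le h^3.$$
For this $r$,
$$|\varphi_h*\nabla\times v_r(\cdot,0)|\le h^{-2}b(hr)\le h\quad\text{in }B(0,1).$$
Theorem \ref{thm.small} now gives
$$|v(x_0,0)|+|\nabla v(x_0,0)|\le M^{\kappa_0}r^{-2}\le16M^{\kappa_0}4^n\cE^4\le\cE^4e^{2n}.$$
With $\kappa:=7\kappa_0+1$ and $\cM_0$ large, $2n\le(\cA e^{\cM^\kappa})^q$ for every $q\geq1$. This proves \eqref{mainest}. \qed

\section{Proof of Theorem \ref{thm.rate}}
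Decreasing $\delta$ decreases both $\cM(t)$ and the norm in \eqref{everytime}. So we may assume that $\delta$ is dyadic and $\delta^2\le T_*/4$. In this section, constants may depend on $\delta$ and on the solution, but not on $t$.

Rescale $B(x_0,\delta/4)$ to $B(0,4)$ and apply Proposition \ref{pro.smoothing} from time $t$. We may take
$$K=C\big(1+\|\nabla v(\cdot,t)\|_{L^\infty(B(x_0,\delta/4))}^2\big).$$
Since $(x_0,T_*)$ is singular, the resulting bounds cannot extend up to $T_*$. Hence $T_*-t\geq cK^{-44}$. For $t$ close to $T_*$, it follows that
\begin{equation}\label{leray}
\|\nabla v(\cdot,t)\|_{L^\infty(B(x_0,\delta/4))}\geq c(T_*-t)^{-1/88}.
\end{equation}

Next rescale $Q((x_0,t),\delta)$ to $Q(0,4)$. Apply Theorem \ref{thm.est} with $\cM=\cM(t)$ and
$$\cA=\cA(t):=1+\|v(\cdot,t)\|_{\Bq(B(x_0,\delta))}.$$
The number $\cE$ can be chosen independently of $t$, because $(v,p)$ is a suitable weak solution up to $T_*$. Comparing \eqref{mainest} with \eqref{leray}, we obtain
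$$\big(\cA(t)e^{\cM(t)^\kappa}\big)^q\geq\frac1{100}\log\frac1{T_*-t}$$
for $t$ close to $T_*$. Since $\cM(t)$ is large, this gives \eqref{everytime}.

Finally, write $\Lambda(t):=\log\log\frac1{T_*-t}$, and suppose that \eqref{rate} fails. Then both $\cA(t)$ and $\cM(t)$ are $O(\Lambda(t)^{1/(\kappa+2)})$ as $t\uparrow T_*$. Taking logarithms in \eqref{everytime} gives
$$\Lambda(t)/q\le\log\cA(t)+\cM(t)^{\kappa+1}=o(\Lambda(t)),$$
which is impossible. \qed

\end{document}
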